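\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defin}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial_t}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\HH}{\mathbf{H}^1}
\newcommand{\cross}[2]{\langle #1,#2\rangle_\Gamma}

\title{Existence and boundedness of a global solution for a reaction-diffusion problem with arbitrary membrane permeabilities and $L^1$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider reaction-diffusion systems with mass control in two compartments coupled by Kedem-Katchalsky conditions. Ciavolella and Perthame constructed global weak solutions for quadratic reactions and data in $L^1\cap(\HH)^*$, provided that all the species share the same membrane coefficient.

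We remove the restriction on the membrane, require the data to be only in $L^1$, and obtain a global solution which, for positive times, is bounded and is classical inside each compartment. This holds in any dimension $d\ge2$, for Lipschitz compartments, and for polynomially bounded reactions whose intermediate sums are quadratic or slightly super-quadratic. The main tool is an explicit test function, built from the Neumann heat kernel, which prevents the mass from concentrating. It leads to a pointwise bound of the solution by a power of a local average of the initial mass.
\end{abstract}

\section*{Introduction}

This paper deals with $m$ species which react and diffuse in two compartments and cross the membrane between them, each at its own rate. The exchange follows the law of Kedem and Katchalsky~\cite{KK}, which is used for instance for solutes in the arterial wall~\cite{QVZ} and for the traffic between the nucleus and the cytoplasm of a cell~\cite{CN}.

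Let $\Omega^1,\Omega^2\subset\R^d$, $d\ge2$, be disjoint, bounded, connected open sets with Lipschitz boundaries, and set
\[
\Omega=\Omega^1\cup\Omega^2,\qquad \Gamma=\partial\Omega^1\cap\partial\Omega^2,\qquad Q_T=(0,T)\times\Omega .
\]
The outer boundary $(\partial\Omega^1\cup\partial\Omega^2)\setminus\Gamma$ is divided into two Borel sets $\Gamma_D$ and $\Gamma_N$. Any of $\Gamma$, $\Gamma_D$, $\Gamma_N$ may be empty. The compartments may lie side by side, or one may surround the other. For a function $v$ on $\Omega$, we write $v^\lambda$ for its restriction to $\Omega^\lambda$, $\lambda=1,2$, and $[v]=v^2-v^1$ for the jump of its traces on $\Gamma$. For $i=1,\dots,m$ and $t>0$, the system reads
\begin{equation}\label{model}
\left\{
\begin{array}{ll}
\pt u_i-D_i\Delta u_i=f_i(u_1,\dots,u_m), & \mbox{in } \Omega,\\[1ex]
u_i=0 \ \mbox{ on }\Gamma_D,\qquad \partial_{\bn}u_i=0 & \mbox{on }\Gamma_N,\\[1ex]
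D_i^1\partial_{\bn^1}u_i^1=D_i^2\partial_{\bn^1}u_i^2=\kappa_i[u_i], & \mbox{on }\Gamma,\\[1ex]
u_i(0,\cdot)=u_{0,i}\ge0, & \mbox{in }\Omega .
\end{array}
\right.
\end{equation}
Here $\bn^1$ is the normal pointing out of $\Omega^1$, the diffusivity $D_i$ equals a constant $D_i^\lambda>0$ in $\Omega^\lambda$, and the permeabilities $\kappa_i\in L^\infty(\Gamma)$ are nonnegative.

Ciavolella and Perthame~\cite{CP} studied the case of a transverse $C^1$ membrane with $\Gamma_N=\emptyset$, $D_i^1=D_i^2$ and $\kappa_i=D_ik_i$. Building on the $L^1$ theory of Pierre~\cite{Pierre} and on an estimate of Laamri and Perthame~\cite{LP}, they found a global weak solution for quadratic reactions with mass control and data in $L^1\cap(\HH)^*$, under the condition $k_1=\dots=k_m$. They left open the cases of distinct $k_i$ and of an inner compartment. In 2026, Hopf and Tang~\cite{HT} treated species-dependent, and even nonlinear, interface conditions. They need no growth condition, but they assume an entropy inequality, and their solutions are renormalised ones, which are not shown to be bounded.

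More is known when there is no membrane, the domain is smooth and the data are bounded. After the work of Kanel~\cite{Kanel}, global classical solutions of quadratic systems were obtained in all dimensions by Souplet~\cite{Souplet} and by Caputo, Goudon and Vasseur~\cite{CGV} under an entropy inequality. Fellner, Morgan and Tang~\cite{FMT,FMT2} needed only mass control and allowed slightly super-quadratic growth. Reactions of higher degree can be handled through Morgan's intermediate sums~\cite{Morgan}. Quadratic intermediate sums were treated for $d=2$ by Morgan and Tang~\cite{MT}, and for $d\le4$ by Bouton, Desvillettes and Dietert~\cite{BDD}, whose method also applies to Dirichlet conditions~\cite{BDD2}. For $d=1$, Yang et al.~\cite{Yang} reached cubic sums by means of a Morrey estimate. For data which are only integrable, Pierre and Rolland~\cite{PR} obtained global existence for a particular class of quadratic systems. Let us also recall that mass control does not exclude blow-up for super-quadratic reactions~\cite{PS}.

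Our result answers both questions of~\cite{CP}, removes the assumption $\bu_0\in(\HH)^*$, and replaces weak solutions by solutions which are bounded for $t>0$. No entropy is used. To our knowledge, the treatment of general $L^1$ data, and that of quadratic intermediate sums for $d\ge5$, are new even without a membrane.

The proofs in~\cite{FMT,BDD} rely on the H\"older continuity of $\int_0^t\sum_iD_iu_i$, and~\cite{BDD} obtains it by comparison with heat equations. We also integrate in time and compare with the heat equation. However, we do so on the dual side, in the spirit of the duality method~\cite{Pierre}, with explicit nonnegative test functions. Only upper bounds on the incoming fluxes are then needed, so that the species do not have to satisfy a common membrane condition.

There are two sections. Section~\ref{hp} gives the assumptions, the main theorem and the plan of its proof. Section~\ref{proof} carries out this plan. Appendix~\ref{appreg} concerns regularity up to the initial time, Appendix~\ref{appcomp} local existence and compactness, and Appendix~\ref{appker} the inequalities for heat kernels.

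\section{Assumptions and main results}\label{hp}

\subsection{Assumptions}

For $\bu=(u_1,\dots,u_m)$ we always write $U=\sum_ju_j$, and likewise $U_0=\sum_ju_{0,j}$. The functions $f_i:[0,\infty)^m\to\R$ are locally Lipschitz. They may be different in the two compartments, although our notation does not show it. We assume that there are constants $C_0>0$, $r,\ell\ge1$ and $a_{ij}\ge0$, with $a_{ii}=1$, such that in both compartments, for all $i$ and all $\bu\in[0,\infty)^m$,
\begin{align}
&f_i(\bu)\ge0\quad\mbox{whenever }u_i=0, &&\mbox{(quasi-positivity)},\label{h1}\\
&\textstyle\sum_{j=1}^mf_j(\bu)\le C_0(1+U), &&\mbox{(mass control)},\label{h2}\\
&\textstyle\sum_{j=1}^ia_{ij}f_j(\bu)\le C_0(1+U)^r, &&\mbox{(intermediate sums of order $r$)},\label{h3}\\
&f_i(\bu)\le C_0(1+U)^\ell, &&\mbox{(polynomial upper bound)}.\label{h4}
\end{align}
The degree $\ell$ is arbitrary. Positive weights in~\eqref{h2} can be removed by multiplying the unknowns by constants.

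The reactions of~\cite{CP} satisfy these assumptions with $a_{ij}=0$ for $j<i$ and $r=\ell=2$. An example of higher degree is the reversible reaction $n_1S_1+\dots+n_qS_q\rightleftharpoons S_{q+1}+S_{q+2}$ considered in~\cite{BDD}, for which
\[
f_j=-n_jR\quad(j\le q),\qquad f_{q+1}=f_{q+2}=R,\qquad R=\prod_{j\le q}u_j^{n_j}-u_{q+1}u_{q+2}.
\]
A weighted mass is conserved. Moreover $f_j\le n_j(1+U)^2$ for $j\le q$, and $f_j+f_1/n_1=0$ for $j>q$. Hence~\eqref{h3} holds with $r=2$, whatever the positive integers $n_j$.

\subsection{Main result}

Let $\HH$ be the closed subspace of $H^1(\Omega^1)\times H^1(\Omega^2)$ made of the functions whose trace vanishes almost everywhere on $\Gamma_D$. We say that $v\in L^1(\Omega)$ belongs to $(\HH)^*$ if $|\int_\Omega v\psi|\le C\|\psi\|_{\HH}$ for all bounded $\psi\in\HH$. The boundary and membrane conditions are encoded in the forms
\[
B_i[v,\psi]=\int_\Omega D_i\nabla v\cdot\nabla\psi+\int_\Gamma\kappa_i[v][\psi],\qquad v,\psi\in\HH .
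\]

\begin{defin}\label{defsol}
A strong solution of~\eqref{model} on $[0,T)$, $0<T\le\infty$, is a nonnegative function $\bu\in C([0,T);L^1(\Omega))^m$ with $\bu(0)=\bu_0$ such that, for every $i$ and every compact interval $J\subset(0,T)$,
\[
u_i\in L^\infty(J\times\Omega)\cap L^2(J;\HH)\cap H^1(J;L^2(\Omega)),
\]
and, for almost every $t$,
\begin{equation}\label{var}
\int_\Omega\pt u_i\,\psi+B_i[u_i,\psi]=\int_\Omega f_i(\bu)\psi,\qquad\forall\psi\in\HH .
\end{equation}
We call it a bounded solution if, in addition, $\bu\in L^\infty(Q_{T'})^m$ for all $T'<T$.
\end{defin}

By the interior $L^q$ and Schauder estimates~\cite{LSU}, a strong solution is of class $C^{1,2}$ in $(0,T)\times\Omega$. A bounded solution is continuous in $L^2(\Omega)$ up to $t=0$, and the choice $\psi=u_i$ shows that $u_i\in L^2(0,T';\HH)$ for $T'<T$.

We measure the initial mass near $x\in\R^d$, at the scale $\sqrt t$, by
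\begin{equation}\label{theta}
\Theta(t,x)=1+t^{-d/2}\int_\Omega\Big(1+\frac{|x-y|}{\sqrt t}\Big)^{-d-1}U_0(y)\,dy .
\end{equation}

\begin{thm}[Existence and boundedness]\label{main}
There are $\varepsilon>0$ and $\gamma>1$, depending only on $\Omega^1$, $\Omega^2$ and $\max D_i^\lambda/\min D_i^\lambda$, with the following property. Assume \eqref{h1}--\eqref{h4} with $r\le2+\varepsilon$, and let the $\kappa_i\in L^\infty(\Gamma)$ be arbitrary nonnegative functions. Then, for every nonnegative $\bu_0\in L^1(\Omega)^m$, System~\eqref{model} has a strong solution on $[0,\infty)$ such that:
\begin{enumerate}
\item[(i)] With constants $T_0,C>0$ which do not depend on $\bu_0$, and for all $x\in\Omega$,
\begin{align}
&U(t,x)\le C\,\Theta(t,x)^\gamma\le C\big(1+t^{-d/2}\|U_0\|_{L^1(\Omega)}\big)^\gamma, && 0<t\le T_0,\label{est1}\\
&U(t,x)\le C\big(1+\|U(t-T_0)\|_{L^1(\Omega)}\big)^\gamma, && t\ge T_0.\label{est2}
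\end{align}
If $\sum_jf_j\le0$, then $\bu$ is bounded on $[T_0,\infty)\times\Omega$.
\item[(ii)] If $\bu_0$ is bounded, then $\bu$ is a bounded solution, and it is the only one.
\item[(iii)] If $u_{0,i}\in(\HH)^*$ for all $i$, then $\bu\in L^2(Q_T)^m$ for all $T>0$. If moreover $r\le2$, then $f_i(\bu)\in L^1(Q_T)$ and
\begin{equation}\label{reg}
(1+u_i)^\omega\in L^2\big(0,T;H^1(\Omega)\big),\qquad u_i\in L^\beta\big(0,T;W^{1,\beta}(\Omega)\big),\qquad u_i^\lambda\in L^\beta\big((0,T)\times\Gamma\big)
\end{equation}
for $0\le\omega<\frac12$ and $1\le\beta<\frac43$. In that case $\bu$ is also a weak solution up to $t=0$, that is,
\begin{equation}\label{weak}
-\int_\Omega\psi(0)u_{0,i}+\int_{Q_T}\big(-u_i\pt\psi+D_i\nabla u_i\cdot\nabla\psi\big)+\int_0^T\!\!\int_\Gamma\kappa_i[u_i][\psi]=\int_{Q_T}f_i(\bu)\psi
\end{equation}
whenever $\psi^\lambda\in C^1([0,T]\times\overline{\Omega^\lambda})$ and $\psi$ vanishes on $\Gamma_D$ and at $t=T$.
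\end{enumerate}
\end{thm}

In the setting of~\cite{CP}, Green's formula turns~\eqref{weak} into the definition of weak solutions used there. The range of $\beta$ is compared with that of~\cite{CP} in Appendix~\ref{appreg}.

\subsection{Preliminary lemmas and proof organisation}\label{prelim}

A linear change of time multiplies $D_i$, $\kappa_i$ and $f_i$ by a constant and replaces $\Theta$ by a comparable function. We may therefore assume that $\min D_i^\lambda=1$, and we set
\[
b=2\max_{i,\lambda}D_i^\lambda,\qquad \kappa=\max_i\|\kappa_i\|_{L^\infty(\Gamma)},\qquad\mbox{so that}\quad 1\le D_i\le \frac b2 .
\]
Unless otherwise stated, constants $C$ depend only on the domains, $m$, $b$, $\kappa$ and the constants in \eqref{h2}--\eqref{h4}, and never on the solution or on its initial value.

The membrane enters our estimates through a symmetric form and an elementary inequality,
\begin{equation}\label{cross}
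\cross{v}{w}:=\sum_{\lambda=1,2}\int_\Gamma v^{3-\lambda}w^\lambda\,dS,\qquad\quad -\int_\Gamma\kappa_i[v][w]\le\kappa\cross{v}{w}\quad\mbox{for }v,w\ge0 .
\end{equation}
We shall also use that $[v][G(v)]\ge0$ when $G$ is nondecreasing. Finally, if $v\in H^1(\Omega^\lambda)$ is bounded from above by a function which is continuous on $\R^d$, then its trace obeys the same bound.

Let $\Delta_N$ be the Laplacian on $L^2(\Omega)$ with Neumann conditions on the whole of $\partial\Omega^1$ and $\partial\Omega^2$, so that the compartments are decoupled, and let $P_s=e^{s\Delta_N}$. Its kernel $p_s(x,y)$ is nonnegative, symmetric and has mass one. For $x\in\Omega^\lambda$, the function $p_s(x,\cdot)$ vanishes in the other compartment. We put
\[
P_s^\Gamma v(x)=\cross{v}{p_s(x,\cdot)} .
\]
The next two lemmas collect classical facts. They are proved in Appendix~\ref{appker}.

\begin{lemma}[Neumann heat kernel]\label{kernel}
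For each $\lambda$, the kernel extends continuously to $(0,\infty)\times\overline{\Omega^\lambda}\times\overline{\Omega^\lambda}$. The map $s\mapsto p_s(x,\cdot)$ is smooth from $(0,\infty)$ into the domain of $\Delta_N$. There are $c_0,C>0$ and $H\ge1$, depending only on the domains and on $b$, such that, with $g_s(z)=(4\pi c_0s)^{-d/2}e^{-|z|^2/(4c_0s)}$,
\begin{align}
&p_s(x,y)+s|\partial_sp_s(x,y)|\le Cg_s(x-y), && 0<s\le1,\label{gauss}\\
&p_s(x,y)\le Hp_{s'}(x,y), && 0<s\le s'\le\min(bs,1).\label{harnack}
\end{align}
\end{lemma}

We extend $U_0$ by zero to $\R^d$, denote its Hardy-Littlewood maximal function by $\mathcal MU_0$, and set
\[
h(s,x)=1+(g_s*U_0)(x).
\]

\begin{lemma}[Weights]\label{weights}
Let $x,y\in\R^d$, $t>0$, $t/2\le t'\le bt$, $0<s\le2bt$ and $\nu\ge0$. Then
\begin{gather}
h(t,x)\le C\Theta(t,x),\qquad\Theta(t,x)\le1+C\mathcal MU_0(x),\label{w0}\\
\Theta(t',y)\le C\big(1+|x-y|/\sqrt t\,\big)^{d+1}\Theta(t,x),\label{w1}\\
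\int_{\R^d}g_s(x-y)\Theta(t',y)^\nu dy+\sqrt s\int_\Gamma g_s(x-y)\Theta(t',y)^\nu dS(y)\le C_\nu\Theta(t,x)^\nu,\label{w2}\\
\int_0^t\!\!\int_\Gamma g_s(x-y)\,h(t-s,y)\,dS(y)\,ds\le C\sqrt t\;h(t,x).\label{w3}
\end{gather}
\end{lemma}

The exponents of Theorem~\ref{main} are determined by the Harnack constant $H$:
\begin{equation}\label{exponents}
\alpha=\frac1{4H},\qquad\varepsilon=\frac\alpha2,\qquad\delta=\frac{\alpha^2}2,\qquad\gamma=\frac1\delta .
\end{equation}
The proof has five steps.

\medskip\noindent{\em First step. Regularization.} We truncate the initial data, and show that each component of a bounded solution is a subsolution of a Neumann problem with a source on $\Gamma$.

\medskip\noindent{\em Second step. A non-concentration lemma.} From mass control we deduce that $P_\tau U(t)$ grows at most like $\tau^{-1+\alpha}$ as $\tau\to0$. The rate $\tau^{-1}$ would be critical for quadratic reactions, so the gain $\alpha$ is the central point.

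\medskip\noindent{\em Third step. A pointwise bound.} We combine this gain with \eqref{h3}--\eqref{h4} to prove~\eqref{est1} for bounded solutions, which are therefore global.

\medskip\noindent{\em Fourth step. Existence for $L^1$ data.} We pass to the limit. No $L^1(Q_T)$ bound on the reactions is available, and the initial value is recovered from the local nature of~\eqref{est1}.

\medskip\noindent{\em Fifth step. An $L^2$ lemma.} We prove the $L^2(Q_T)$ estimate for distinct permeabilities, which gives~(iii).

\section{Proof of the existence result}\label{proof}

\subsection{Regularized problem}

We keep the reactions unchanged and replace the data by $u_{0,i}^n=\min(u_{0,i},n)$. For bounded data, System~\eqref{model} has a unique maximal bounded solution, and if its lifetime $T$ is finite, then it is unbounded on $Q_T$ (see Appendix~\ref{appcomp}). We call $\bu^n$ the solution issued from $\bu_0^n$. Until the end of Subsection~\ref{step3}, $\bu$ denotes any bounded solution on an interval $[0,T)$.

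We say that $\phi$ is admissible on $[t_1,t_2]$ if it is nonnegative, bounded, and Lipschitz from $[t_1,t_2]$ into the domain of $\Delta_N$ with its graph norm.

\begin{lemma}[Comparison with the Neumann problem]\label{sub}
Let $0\le t_1<t_2<T$ and let $\phi$ be admissible on $[t_1,t_2]$. Then
\begin{equation}\label{master}
\int_\Omega(u_i\phi)(t_2)\le\int_\Omega(u_i\phi)(t_1)+\int_{t_1}^{t_2}\Big(\int_\Omega u_i(\pt\phi+D_i\Delta\phi)+\int_\Omega f_i(\bu)\phi+\kappa\cross{u_i}{\phi}\Big)dt .
\end{equation}
Moreover,
\begin{equation}\label{mass}
\int_\Omega u_i(t_2)\le\int_\Omega u_i(t_1)+\int_{t_1}^{t_2}\!\!\int_\Omega f_i(\bu),\qquad\quad\int_\Omega(1+U(t))\le e^{C_0t}\int_\Omega(1+U_0).
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may suppose that $t_1>0$. For $\eta>0$, define $J_\eta$ on $[0,\infty)$ by $J_\eta(0)=0$ and $J_\eta'(s)=\min(s/\eta,1)$. The function $\psi=\phi J_\eta'(u_i)$ vanishes on $\Gamma_D$, so it can be used in~\eqref{var}. Since $J_\eta$ is convex and $D_i$ is constant in each compartment,
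\[
\int_\Omega D_i\nabla u_i\cdot\nabla\psi\ge\int_\Omega D_i\nabla J_\eta(u_i)\cdot\nabla\phi=-\int_\Omega D_iJ_\eta(u_i)\Delta\phi .
\]
Using~\eqref{cross} and $0\le\psi\le\phi$, we obtain
\[
\frac d{dt}\int_\Omega J_\eta(u_i)\phi\le\int_\Omega J_\eta(u_i)(\pt\phi+D_i\Delta\phi)+\int_\Omega f_i(\bu)J_\eta'(u_i)\phi+\kappa\cross{u_i}{\phi}.
\]
We integrate in time and let $\eta\to0$. Then $J_\eta(u_i)\to u_i$ and $f_i(\bu)J_\eta'(u_i)\to f_i(\bu)\mathbf 1_{\{u_i>0\}}$, with uniform bounds. The last function is at most $f_i(\bu)$ by~\eqref{h1}, and~\eqref{master} follows.

When $\phi=1$, the membrane term $\int_\Gamma\kappa_i[u_i][J_\eta'(u_i)]$ is nonnegative and can be dropped. This gives the first inequality in~\eqref{mass}. The second one follows from~\eqref{h2} and Gronwall's lemma.
\end{proof}

\subsection{The non-concentration lemma with membrane conditions}\label{step2}

This subsection does not use \eqref{h3}--\eqref{h4}. We first bound the time integrals of $U$. The bound passes to the traces, and thus controls the flux through the membrane. For an interval $I=(t_1,t_2)$, we set
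\[
W_I(x)=\int_{t_1}^{t_2}\big(1+U(t,x)\big)dt,\qquad h_I(x)=\int_{t_1}^{bt_2}h(\theta,x)\,d\theta .
\]

\begin{lemma}[Time integrals]\label{averages}
There are $T_0\in(0,\frac1{2b}]$ and $C$, independent of the solution, such that $W_I\le Ch_I$ in $\Omega$ whenever $0\le t_1<t_2\le T_0$ and $t_2<T$.
\end{lemma}

\begin{proof}
Let $T_0\le\frac1{2b}$ be chosen below, fix $T'<T$ with $T'\le T_0$, and let $A$ be the supremum of $\|W_I/h_I\|_{L^\infty(\Omega)}$ over all intervals $I\subset(0,T')$. It is finite, because $\bu$ is bounded and $h_I\ge|I|$. As $h_I$ is continuous, both traces of $W_I$ on $\Gamma$ are also bounded by $Ah_I$.

Fix such an interval $I$ and $0\le\zeta\in C_c^\infty(\Omega)$. The function
\[
\phi(t)=\int_{(t_1-t)_+}^{b(t_2-t)}P_s\zeta\,ds
\]
is admissible on $[0,t_2]$ and vanishes at $t_2$. Since $\Delta P_s\zeta=\partial_sP_s\zeta$,
\[
\pt\phi+D_i\Delta\phi=-(b-D_i)P_{b(t_2-t)}\zeta-\mathbf 1_{\{t<t_1\}}(D_i-1)P_{t_1-t}\zeta-\mathbf 1_{\{t>t_1\}}D_i\zeta\le-\mathbf 1_{\{t>t_1\}}\zeta .
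\]
We write~\eqref{master} on $[0,t_2]$, sum over $i$ and use~\eqref{h2}:
\[
\int_{t_1}^{t_2}\!\!\int_\Omega U\zeta\le\int_\Omega U_0\phi(0)+\int_0^{t_2}\Big(C_0\int_\Omega(1+U)\phi+\kappa\cross{U}{\phi}\Big)dt .
\]
For $0<s<bt_2$, the times $t\in(0,t_2)$ such that $(t_1-t)_+<s<b(t_2-t)$ form the interval $I_s=\big((t_1-s)_+,\,t_2-s/b\big)$. We exchange the integrals and use the symmetry of the kernel. As $\zeta$ is arbitrary, we find, almost everywhere in $\Omega$,
\begin{equation}\label{volterra}
W_I\le|I|+\int_{t_1}^{bt_2}P_sU_0\,ds+\int_0^{bt_2}\big(C_0P_sW_{I_s}+\kappa P_s^\Gamma W_{I_s}\big)ds .
\end{equation}
By~\eqref{gauss}, the first two terms are at most $Ch_I$. In the last one we insert
\[
W_{I_s}(y)\le Ah_{I_s}(y)=A\int_{\max(t_1,s)}^{bt_2}h(\theta-s,y)\,d\theta .
\]
At a point $x$, this term is therefore at most
\[
CA\int_{t_1}^{bt_2}\!\!\int_0^\theta\Big(\int_{\R^d}g_s(x-y)h(\theta-s,y)\,dy+\int_\Gamma g_s(x-y)h(\theta-s,y)\,dS(y)\Big)ds\,d\theta .
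\]
The integral over $\R^d$ equals $h(\theta,x)$, and~\eqref{w3} applies to the integral over $\Gamma$. Since $\theta\le bT_0\le1$, the whole expression is at most $C_1A\sqrt{bT_0}\,h_I(x)$, with $C_1$ independent of $T_0$. Hence $A\le C+C_1\sqrt{bT_0}\,A$. We choose $T_0$ so that $C_1\sqrt{bT_0}\le\frac12$, and conclude that $A\le2C$.
\end{proof}

From now on $T_0$ is fixed.

\begin{lemma}[Key estimate]\label{key}
For $0<\tau\le t\le T_0$, $t<T$ and $x\in\Omega$,
\begin{equation}\label{morrey}
\big(P_\tau U(t)\big)(x)\le C\Big(\frac t\tau\Big)^{1-\alpha}\Theta(t,x).
\end{equation}
\end{lemma}

The proof uses one function which is a supersolution of the heat equation for all the diffusivities in $[1,b/2]$. It plays the role that the anomalous self-similar solutions of Barenblatt's equation~\cite{KPV} have in the whole space.

\begin{proof}
Fix $(t,x)$ and define, for $0<\rho\le2t$,
\[
\Phi(\rho)=\rho^{-\alpha}\int_\rho^{b\rho}p_s\,ds,\qquad\mbox{where }p_s=p_s(x,\cdot).
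\]
Since $b\rho\le1$, inequality~\eqref{harnack} gives $H^{-1}p_\rho\le p_s\le Hp_{b\rho}$ for $\rho\le s\le b\rho$. Consequently, for every $i$,
\begin{align*}
\partial_\rho\Phi-D_i\Delta\Phi&=\rho^{-\alpha}\Big((b-D_i)p_{b\rho}+(D_i-1)p_\rho-\frac\alpha\rho\int_\rho^{b\rho}p_s\,ds\Big)\\
&\ge\rho^{-\alpha}\Big(\frac b2-\alpha bH\Big)p_{b\rho}\ge0 .
\end{align*}
We also have
\begin{equation}\label{phibounds}
H^{-1}\rho^{1-\alpha}p_\rho\le\Phi(\rho)\le b^\alpha\int_0^{2bt}s^{-\alpha}p_s\,ds .
\end{equation}

For $t_1\in(t/2,t)$, the function $\phi(t')=\Phi(\tau+t-t')$ is admissible on $[t_1,t]$, and it satisfies $\partial_{t'}\phi+D_i\Delta\phi\le0$ for every $i$. Summing~\eqref{master} over $i$, we get
\[
\int_\Omega U(t)\Phi(\tau)\le\int_\Omega(U\phi)(t_1)+\int_{t/2}^t\Big(C_0\int_\Omega(1+U)\phi+\kappa\cross{U}{\phi}\Big)dt' .
\]
We use~\eqref{phibounds} on both sides and average over $t_1\in(t/2,t)$. With $W=W_{(t/2,t)}$, and since $t\le1$, this gives
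\[
\tau^{1-\alpha}\big(P_\tau U(t)\big)(x)\le C\int_0^{2bt}s^{-\alpha}\Big(\frac1tP_sW(x)+P_s^\Gamma W(x)\Big)ds .
\]
By Lemma~\ref{averages}, \eqref{w0} and~\eqref{w1}, the function $W$ and its traces are bounded by $Ct\,\Theta(t,\cdot)$. By~\eqref{gauss} and~\eqref{w2}, the right-hand side is thus at most
\[
C\Theta(t,x)\int_0^{2bt}s^{-\alpha}\big(1+ts^{-1/2}\big)ds\le Ct^{1-\alpha}\Theta(t,x),
\]
where we used $\alpha\le\frac14$. This proves~\eqref{morrey}.
\end{proof}

\subsection{Existence of a global bounded solution}\label{step3}

\begin{thm}[Pointwise bound]\label{pointwise}
Assume \eqref{h1}--\eqref{h4} with $r\le2+\varepsilon$. Every bounded solution on $[0,T)$ satisfies $1+U(t,x)\le C\Theta(t,x)^\gamma$ for $x\in\Omega$, $0<t\le T_0$ and $t<T$.
\end{thm}

As in~\cite{Kanel,FMT}, we estimate a supremum of the solution by a sublinear power of itself. Here the supremum carries a weight, and no gradient bound is involved.

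\begin{proof}
We may assume that $r=2+\varepsilon$ and $\ell\ge3$. Fix $T'<T$ with $T'\le T_0$, and set
\[
L=\max\Big(b,\ \sup_{(0,T']\times\Omega}\frac{1+U}{\Theta^\gamma}\Big)<\infty .
\]
We prove by induction on $i$ that, with $C$ independent of $L$ and $T'$,
\begin{equation}\label{induction}
u_i\le C\,(L\Theta^\gamma)^{1-\delta/i}\qquad\mbox{in }(0,T']\times\Omega .
\end{equation}
This is enough. Indeed, it implies $1+U\le CL^{1-\delta/m}\Theta^\gamma$, hence $L\le\max(b,CL^{1-\delta/m})$, which bounds $L$.

Assume that~\eqref{induction} holds for the indices $j<i$, which is no assumption if $i=1$. Fix $t\in(0,T']$ and $x\in\Omega^\lambda$, and put
\[
M=L\Theta(t,x)^\gamma,\qquad\tau=tM^{-1-\alpha},\qquad\sigma=tM^{-\ell},\qquad D=D_i^\lambda,\qquad\phi(t')=p_{D(t-t')}(x,\cdot).
\]
As $M\ge b$, we have $0<\sigma<\tau\le D\tau\le t/2$. The function $\phi$ is admissible on the compact subintervals of $[t-\tau,t)$, and
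\[
\partial_{t'}\phi+D_j\Delta\phi=(D_j^\lambda-D)\Delta\phi,
\]
which vanishes for $j=i$. By \eqref{gauss}, \eqref{w2}, the definition of $L$ and the induction hypothesis, we have at time $t'=t-s$, for almost every $s\in(0,\tau)$,
\begin{equation}\label{three}
\int_\Omega(1+U)^\nu\phi\le C_\nu M^\nu,\qquad\cross{U}{\phi}\le\frac{CM}{\sqrt s},\qquad\int_\Omega u_j|\Delta\phi|\le\frac CsM^{1-\delta/j}\quad(j<i).
\end{equation}

\noindent{\bf The interval $[t-\sigma,t]$.} We apply~\eqref{master} to $u_i$ on $[t-\sigma,t-\eta]$ and let $\eta\to0$. The left-hand side tends to $u_i(t,x)$, because $u_i$ is bounded and continuous at $(t,x)$, while the kernel has mass one and satisfies~\eqref{gauss}. By~\eqref{h4} and~\eqref{three},
\begin{equation}\label{short}
u_i(t,x)\le\int_\Omega(u_i\phi)(t-\sigma)+C\sigma M^\ell+C\sqrt\sigma M\le\int_\Omega(u_i\phi)(t-\sigma)+C .
\end{equation}

\noindent{\bf The interval $[t-\tau,t-\sigma]$.} We multiply~\eqref{master} for $u_j$ by $a_{ij}$ and sum over $j\le i$. By~\eqref{h3} and~\eqref{three},
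\begin{equation}\label{long}
\int_\Omega(u_i\phi)(t-\sigma)\le C\big(P_{D\tau}U(t-\tau)\big)(x)+C\tau M^r+C\sqrt\tau M+C\sum_{j<i}M^{1-\delta/j}\log\frac\tau\sigma .
\end{equation}
Since $D\tau\le t/2\le t-\tau$, Lemma~\ref{key} applies to the first term. Using~\eqref{w1}, $\alpha^2=2\delta$ and $\Theta(t,x)\le M^\delta$, we find
\[
\big(P_{D\tau}U(t-\tau)\big)(x)\le CM^{(1+\alpha)(1-\alpha)}\Theta(t,x)\le CM^{1-\delta}.
\]
Next, $\tau M^r\le M^{1-\alpha/2}\le M^{1-\delta}$ and $\sqrt\tau M\le M^{1/2}\le M^{1-\delta}$. Finally $\log(\tau/\sigma)\le\ell\log M$, and $M^{1-\delta/j}\log M\le CM^{1-\delta/i}$ for $j<i$. So~\eqref{short} and~\eqref{long} give $u_i(t,x)\le CM^{1-\delta/i}$, which is~\eqref{induction}.
\end{proof}

Suppose that a maximal bounded solution has a finite lifetime $T$. We apply Theorem~\ref{pointwise} from an initial time $t_0\in[0,T)$ with $T-t_0\le T_0$. The corresponding weight is at most $1+C\|U(t_0)\|_{L^\infty(\Omega)}$, so the solution is bounded on $Q_T$, a contradiction. Hence bounded data give a unique global bounded solution. It satisfies~\eqref{est1}, and also~\eqref{est2}, by taking $t-T_0$ as the initial time.

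\subsection{Global existence with $L^1$ data}\label{step4}

Let now $\bu_0$ be nonnegative and integrable, and let $\Theta$ be its weight~\eqref{theta}. The solutions $\bu^n$ are global and, since $U_0^n\le U_0$,
\begin{equation}\label{unif}
U^n\le C\Theta^\gamma\qquad\mbox{in }(0,T_0]\times\Omega .
\end{equation}
Together with~\eqref{est2} and~\eqref{mass}, this bounds $\bu^n$ in $L^\infty(J\times\Omega)^m$ for every compact interval $J\subset(0,\infty)$. By Appendix~\ref{appcomp}, a subsequence converges in $C(J;L^2(\Omega))^m$, for all such $J$, to a nonnegative function $\bu$ which has the regularity of Definition~\ref{defsol} for $t>0$ and solves~\eqref{var}.

Estimate~\eqref{est1} and the second inequality in~\eqref{mass} pass to the limit. For $t_0>0$, the function $\bu(t_0+\cdot)$ is a bounded solution, so~\eqref{est2} holds too. If $\sum_jf_j\le0$, the mass is nonincreasing by~\eqref{mass}, and~\eqref{est2} is a uniform bound. If $\bu_0$ is bounded, then $\bu^n=\bu$ for large $n$. To obtain the existence statement, (i) and~(ii), it remains to identify the initial value.

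\begin{lemma}[Initial value]\label{initial}
We have $\bu(t)\to\bu_0$ in $L^1(\Omega)^m$ as $t\to0$.
\end{lemma}

We work in a parabolic version of the sawtooth regions used in the study of nontangential limits~\cite{Stein}. In such a region, \eqref{unif} bounds the reactions down to $t=0$.

\begin{proof}
{\bf A cut-off function.} For $K>0$, let $F=\{x\in\R^d:\mathcal MU_0(x)\le K\}$ and $d_F=\operatorname{dist}(\cdot,F)$. The maximal inequality~\cite{Stein} gives $|\R^d\setminus F|\le C\|U_0\|_{L^1(\Omega)}/K$. By~\eqref{w0} and~\eqref{w1}, we have $\Theta(t,x)\le C(1+K)$ when $d_F(x)\le\sqrt t$. Hence, by~\eqref{unif}, there is $C_K$, depending on $K$ and on the reactions but not on $n$, such that
\begin{equation}\label{saw}
|f_i(\bu^n(t,x))|\le C_K\qquad\mbox{if }d_F(x)\le\sqrt t,\quad0<t\le T_0 .
\end{equation}
Take a smooth function $\chi_0$ with values in $[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, and set $\chi(t,x)=\chi_0(d_F(x)/\sqrt t)$. Then $\chi=1$ on $F$, and $|\pt\chi|+|\nabla\chi|^2\le Ct^{-1}\mathbf 1_{\{d_F\le\sqrt t\le2d_F\}}$. Integrating first in time, we obtain
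\begin{equation}\label{cutoff}
\int_0^t\!\!\int_\Omega\big(|\pt\chi|+|\nabla\chi|^2\big)\le C\,e(t),\qquad e(t):=\big|\{x\in\Omega:0<d_F(x)\le\sqrt t\}\big|,
\end{equation}
and $e(t)\to0$ as $t\to0$.

\medskip\noindent{\bf A bound from below.} Let $0\le v\in C_c^\infty(\Omega)$ and $w=(v-u_i^n)_+$. Then $0\le w\le v$, so the test function $w\chi^2$ produces no membrane term in~\eqref{var}. We get
\[
\frac12\frac d{dt}\int_\Omega|w\chi|^2=\int_\Omega|w|^2\chi\pt\chi+\int_\Omega D_i(\nabla v-\nabla w)\cdot(\chi^2\nabla w+2w\chi\nabla\chi)-\int_\Omega f_i(\bu^n)w\chi^2 .
\]
By Young's inequality, the second integrand on the right is at most $C(|\nabla v|^2+|w\nabla\chi|^2)$. With~\eqref{saw} and~\eqref{cutoff}, it follows that, for $t\le T_0$,
\[
\int_{F\cap\Omega}\big|(v-u_i^n(t))_+\big|^2\le\int_\Omega\big|(v-u_{0,i}^n)_+\big|^2+C_{K,v}\big(t+e(t)\big).
\]
On $\Omega\setminus F$ the integrand on the left is at most $\|v\|_{L^\infty}^2$. We let $n\to\infty$, then $t\to0$, then $K\to\infty$, and find
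\[
\limsup_{t\to0}\|(v-u_i(t))_+\|_{L^2(\Omega)}\le\|(v-u_{0,i})_+\|_{L^2(\Omega)} .
\]
Both sides are $1$-Lipschitz functions of $v\in L^2(\Omega)$, so this holds for every nonnegative $v\in L^2(\Omega)$. For $v=\min(u_{0,i},R)$ the right-hand side is zero. Letting $R\to\infty$, we conclude that $(u_{0,i}-u_i(t))_+\to0$ in $L^1(\Omega)$.

\medskip\noindent{\bf Conclusion by mass control.} We write
\[
\sum_i\|u_i(t)-u_{0,i}\|_{L^1(\Omega)}=\int_\Omega\big(U(t)-U_0\big)+2\sum_i\int_\Omega\big(u_{0,i}-u_i(t)\big)_+ .
\]
The last sum tends to zero, and by~\eqref{mass} the first term on the right has a nonpositive upper limit.
\end{proof}

\subsection{The $L^2$ lemma with distinct permeabilities}\label{step5}

The following estimate is the one whose extension to distinct coefficients is asked for in~\cite{CP}. We use the classical proof by integration in time~\cite{Pierre}. The additional observation is that~\eqref{cross} bounds all the membrane terms by one exact time derivative.

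\begin{lemma}[$L^2$ estimate]\label{ltwo}
If $u_{0,i}\in L^1(\Omega)\cap(\HH)^*$ for all $i$, then $\bu^n$ is bounded in $L^2(Q_T)^m$ for every $T>0$.
\end{lemma}

\begin{proof}
Let $w_i(t)=\int_0^tu_i^n$ and $Z=\sum_iD_iw_i$. Then $Z$ is bounded on $Q_T$ and belongs to $H^1(0,T;\HH)$, with $\sum_iw_i\le Z$ and $U^n\le\pt Z\le bU^n$. We integrate~\eqref{var} over $(0,t)$ and sum over $i$. By~\eqref{h2} and~\eqref{cross}, for $t\le T$ and every bounded nonnegative $\psi\in\HH$,
\[
\int_\Omega U^n(t)\psi+\int_\Omega\nabla Z(t)\cdot\nabla\psi\le\int_\Omega U_0\psi+C_0\int_\Omega\big(T+Z(t)\big)\psi+\kappa\cross{Z(t)}{\psi}.
\]
We choose $\psi=\pt Z(t)$ and integrate over $(0,T)$. Since $\cross{\cdot}{\cdot}$ is symmetric, we obtain, with $z=Z(T)$,
\[
\int_{Q_T}|U^n|^2+\frac12\|\nabla z\|_{L^2}^2\le\|U_0\|_{(\HH)^*}\|z\|_{\HH}+C_0T\|z\|_{L^1}+\frac{C_0}2\|z\|_{L^2}^2+\frac\kappa2\cross zz .
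\]
The embedding of $H^1(\Omega^\lambda)$ in $L^2(\Omega^\lambda)$ and the trace map into $L^2(\partial\Omega^\lambda)$ are compact. So, for every $\eta>0$, Ehrling's lemma gives
\[
\|z\|_{L^2}^2+\cross zz\le\eta\|\nabla z\|_{L^2}^2+C_\eta\|z\|_{L^1}^2 .
\]
By~\eqref{mass}, $\|z\|_{L^1}$ is bounded independently of $n$. We take $\eta$ small and use Young's inequality to absorb the gradient terms in the left-hand side.
\end{proof}

Fatou's lemma now gives $\bu\in L^2(Q_T)^m$. The other assertions of~(iii) are deduced from this in Appendix~\ref{appreg}, which completes the proof of Theorem~\ref{main}.

Several questions remain. We do not know whether strong solutions are unique for general $L^1$ data, and for such data we do not claim that the reactions are integrable up to $t=0$. The value of $\varepsilon$ in~\eqref{exponents} is small, and we have not tried to optimise it. It would also be interesting to obtain bounded solutions for the superlinear membrane fluxes of~\cite{HT}.

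\appendix

\section{Regularity}\label{appreg}

Here $r\le2$ and $\bu\in L^2(Q_T)^m$ is the solution constructed above.

\medskip\noindent{\bf Integrability of the reactions.} Let $F_i=\sum_{j\le i}a_{ij}f_j(\bu)$. Its positive part is in $L^1(Q_T)$ by~\eqref{h3}. By~\eqref{mass}, we have $\int_\eta^T\!\int_\Omega F_i\ge-\sum_{j\le i}a_{ij}\int_\Omega u_j(\eta)$, which stays bounded as $\eta\to0$. So $F_i\in L^1(Q_T)$. Since $a_{ii}=1$, induction on $i$ gives $f_i(\bu)\in L^1(Q_T)$.

\medskip\noindent{\bf Gradients and traces.} We argue as in~\cite{CP,PR}. For $0<\mu<1$, take $\psi=1-(1+u_i)^{-\mu}\in[0,1]$ in~\eqref{var}. The membrane term is nonnegative. Integrating over $(\eta,T)$ and letting $\eta\to0$, we get
\[
\mu\int_{Q_T}\frac{|\nabla u_i|^2}{(1+u_i)^{1+\mu}}\le\|u_{0,i}\|_{L^1(\Omega)}+\|f_i(\bu)\|_{L^1(Q_T)} .
\]
This gives the first assertion of~\eqref{reg}, with $\omega=(1-\mu)/2$. By H\"older's inequality,
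\[
\int_{Q_T}|\nabla u_i|^\beta\le\Big(\int_{Q_T}\frac{|\nabla u_i|^2}{(1+u_i)^{1+\mu}}\Big)^{\frac\beta2}\Big(\int_{Q_T}(1+u_i)^{\frac{(1+\mu)\beta}{2-\beta}}\Big)^{1-\frac\beta2}.
\]
If $\beta<\frac43$ and $\mu$ is small, the power of $1+u_i$ in the last integral is at most $2$. This and the trace theorem give the rest of~\eqref{reg}. All the terms in~\eqref{weak} are now integrable. That identity follows by integrating~\eqref{var} over $(\eta,T)$ and using Lemma~\ref{initial} as $\eta\to0$.

\medskip\noindent{\bf The range of $\beta$.} The arXiv version of~\cite{CP} states~\eqref{reg} for $\beta<\frac d{d-1}$. Our range contains this one when $d\ge4$, and away from $t=0$ we have $\beta=2$ in every dimension. For $d=2,3$, the full range $\beta<\frac d{d-1}$ cannot hold up to $t=0$, even for the heat equation.

Indeed, let $x_0\in\Omega$ and $u_0=|x-x_0|^{-a}$ with $0<a<\frac{d+2}2$. Then $u_0\in L^q(\Omega)$ for some $q>\frac{2d}{d+2}$, so $u_0\in L^1\cap(\HH)^*$. Near $(0,x_0)$, the solution differs by a smooth function from the self-similar solution $t^{-a/2}\Psi((x-x_0)/\sqrt t)$ in $\R^d$. Its gradient is thus in $L^\beta(Q_T)$ only if $\beta(a+1)<d+2$. An exponent valid for all data must therefore satisfy $\beta\le\frac{2(d+2)}{d+4}$, which is $\frac43$ for $d=2$ and $\frac{10}7$ for $d=3$.

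\section{Local existence and compactness}\label{appcomp}

The form $B_i$ is symmetric, nonnegative, closed and densely defined in $L^2(\Omega)$, and $\HH$ is compactly embedded in $L^2(\Omega)$. Given $v_0\in L^2(\Omega)$ and a right-hand side $G\in L^2(Q_T)$, expansion in eigenfunctions shows that the linear version of~\eqref{var} has a unique solution $v\in C([0,T];L^2(\Omega))\cap L^2(0,T;\HH)$, and that
\begin{equation}\label{linear}
\sup_{0<t\le T}t\|v(t)\|_{\HH}^2+\int_0^Tt\|\pt v\|_{L^2(\Omega)}^2dt\le C_T\big(\|v_0\|_{L^2(\Omega)}^2+\|G\|_{L^2(Q_T)}^2\big).
\end{equation}

\noindent{\bf Local existence.} Let $0\le u_{0,i}\le R$, and let $\pi$ be the projection of $\R^m$ onto $[0,R+1]^m$. The functions $f_i\circ\pi$ are Lipschitz and bounded by some $K_R>0$. The contraction principle in $C([0,T];L^2(\Omega))^m$ solves the system with these reactions. We test it with $\min(u_i,0)$, using~\eqref{h1}, and with $(u_i-R-K_Rt)_+$. Both are nondecreasing functions of $u_i$ which vanish at $0$, so they belong to $\HH$ and the membrane terms are nonnegative. We obtain $0\le u_i\le R+K_Rt$.

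Thus $\bu$ is a bounded solution of~\eqref{model} on $[0,1/K_R)$. Two bounded solutions with the same data coincide, by the $L^2$ estimate for their difference and Gronwall's lemma. Since the existence time depends only on $R$, a solution which is bounded on $Q_T$, with $T<\infty$, can be continued beyond $T$.

\medskip\noindent{\bf Compactness.} Suppose that $\bu^n$ is bounded in $L^\infty((\eta,T)\times\Omega)^m$ for all $0<\eta<T$. Then so are the reactions. By~\eqref{linear}, applied from the time $\eta$, the sequence $u_i^n$ is bounded in $L^\infty(2\eta,T;\HH)\cap H^1(2\eta,T;L^2(\Omega))$. Ascoli's theorem and a diagonal argument give a subsequence which, for all $\eta$ and $T$, converges strongly in $C([2\eta,T];L^2(\Omega))$ and weakly in $L^2(2\eta,T;\HH)\cap H^1(2\eta,T;L^2(\Omega))$. The reactions converge in $L^2((2\eta,T)\times\Omega)$ because they are locally Lipschitz. Hence~\eqref{var} passes to the limit.

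\section{Heat kernel inequalities}\label{appker}

We use the following two classical results.
\begin{itemize}
\item {\em Gaussian bound} (\cite{Davies}, Section~3.2). On a bounded Lipschitz domain, the Neumann heat kernel satisfies $0\le p_s(x,y)\le C\max(s^{-d/2},1)\,e^{-c|x-y|^2/s}$ for some $c,C>0$.
\item {\em Moser's theorem}~\cite{Moser}. Let $\mathcal A$ be a measurable, bounded, symmetric and uniformly elliptic matrix field. Weak solutions of $\pt v=\operatorname{div}(\mathcal A\nabla v)$ are continuous. If $v\ge0$ is a solution in $(t-4\rho^2,t+\rho^2)\times B(y,2\rho)$, then $v(t-\rho^2,y)\le H_0v(t,y)$, where $H_0\ge1$ depends only on $d$ and on the ellipticity bounds.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{kernel}]
Let $O=\Omega^\lambda$. Near a boundary point, $O$ is the region above a Lipschitz graph $y_d=\varphi(y')$. The map $(y',y_d)\mapsto(y',y_d-\varphi(y'))$ is bi-Lipschitz and has Jacobian one. Followed by an even reflection, it turns a solution of the Neumann heat equation into a weak solution of an equation covered by Moser's theorem. We cover $\partial O$ by finitely many such charts. Solutions in $(0,\infty)\times O$ are then continuous up to $\partial O$, and there are $\rho_0>0$ and $H_0$ such that the nonnegative ones satisfy
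\begin{equation}\label{moser}
v(t-\rho^2,y)\le H_0v(t,y),\qquad y\in\overline O,\quad\rho\le\rho_0,\quad4\rho^2<t .
\end{equation}

In particular, the normalised Neumann eigenfunctions $e_k$, with eigenvalues $\Lambda_k$, are continuous on $\overline O$. The Gaussian bound gives $\|e_k\|_{L^\infty}\le C_se^{\Lambda_ks}$ and $\sum_ke^{-\Lambda_ks}<\infty$ for all $s>0$. So the series $p_z(x,y)=\sum_ke^{-\Lambda_kz}e_k(x)e_k(y)$ converges uniformly for $\operatorname{Re}z\ge s>0$. This proves the continuity and smoothness statements. It also shows that $p_z$ is holomorphic in $z$, with $|p_z(x,y)|^2\le p_{\operatorname{Re}z}(x,x)\,p_{\operatorname{Re}z}(y,y)$.

To prove~\eqref{harnack}, fix an integer $N\ge\max(4b,\rho_0^{-2})$ and divide $[s,s']$ into $N$ equal steps. Their length $\rho^2$ is at most $\min(s/4,\rho_0^2)$. We apply~\eqref{moser} to $v(t,y)=p_t(x,y)$ on each step, and obtain $H=H_0^N$.

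It remains to bound $\partial_sp_s$ for $s\le1$. The function $E(z)=s^{d/2}p_{s(1+z/2)}(x,y)$ is holomorphic near the closed unit disc. It is bounded by $C$ on this disc, and by $Ce^{-c'|x-y|^2/s}$ on $[-1,1]$. The two-constants theorem, applied in the upper and lower half-discs, gives $|E(z)|\le Ce^{-c''|x-y|^2/s}$ for $|z|\le\frac12$. Cauchy's formula for $E'(0)$ then yields~\eqref{gauss}, provided that $c_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{weights}]
The first inequality in~\eqref{w0} is a comparison of the two kernels. The second follows by cutting the integral in~\eqref{theta} into dyadic annuli. For~\eqref{w1}, we note that the kernels in~\eqref{theta} at the times $t$ and $t'$ are comparable, and that
\[
1+\frac{|x-z|}{\sqrt t}\le\Big(1+\frac{|x-y|}{\sqrt t}\Big)\Big(1+\frac{|y-z|}{\sqrt t}\Big).
\]

Since $\Gamma$ is part of the boundary of a bounded Lipschitz domain, the surface measure of $\Gamma\cap B(z,\rho)$ is at most $C\rho^{d-1}$ for all $z$ and $\rho$. Therefore
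\begin{equation}\label{surface}
\int_\Gamma g_s(y-z)\,dS(y)\le Cs^{-1/2},\qquad z\in\R^d,\quad s>0 .
\end{equation}
For $s\le2bt$ we have $(1+|z|/\sqrt t)^{(d+1)\nu}g_s(z)\le C_\nu g_{2s}(z)$. Together with~\eqref{w1} and~\eqref{surface}, this proves~\eqref{w2}.

Finally, for $0<s<t$, completing the square gives
\[
g_s(x-y)\,g_{t-s}(y-z)=g_t(x-z)\;g_{s(t-s)/t}\Big(y-\frac{(t-s)x+sz}t\Big).
\]
We integrate against $dS(y)\,U_0(z)dz$ and use~\eqref{surface}, which also handles the constant term of $h$. We find
\[
\int_\Gamma g_s(x-y)h(t-s,y)\,dS(y)\le C\Big(\frac t{s(t-s)}\Big)^{1/2}h(t,x).
\]
The integral of the right-hand side over $s\in(0,t)$ is $C\pi\sqrt t\,h(t,x)$, which proves~\eqref{w3}.
\end{proof}

\end{document}
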